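\documentclass[a4paper]{amsart}
\usepackage[margin=75pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,ytableau}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{itemsep=0.15cm,label=\upshape(\alph*)}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vect}{\mathcal{V}\mathrm{ect}}
\newcommand{\sVect}{\mathcal{SV}\mathrm{ect}}
\newcommand{\Rep}{\mathcal{R}\mathrm{ep}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
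\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\newtheorem{Question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[Summands in tensor powers and the hook length formula]{Growth of the number of summands in tensor powers via the hook length formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coulembier, Ostrik and Tubbenhauer that the number of indecomposable summands of $V^{\otimes n}$ has exponential growth rate $\dim V$. It combines the hook length formula with the tensor power trick, and it applies to affine semigroup superschemes and to quantum groups of all finite types, over any field.
\end{abstract}

\subjclass[2020]{Primary: 18M05, 20C30; Secondary: 16T05, 17B10, 17B37}
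\keywords{Tensor powers, growth rates, hook lengths, tensor power trick, supergroups, quantum groups}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{s:main}

For most representations, especially in prime characteristic, nobody knows how a large tensor power splits into indecomposable pieces. Nevertheless, Coulembier, Ostrik and Tubbenhauer \cite{COT} proved that the number of pieces has the largest exponential growth rate that the dimension permits. The purpose of this paper is to prove their theorem by elementary means.

Fix an arbitrary field $\bk$. Let $\Gamma$ be a group, or one of the more general structures in Theorem~\ref{t:main}, and let $V\neq 0$ be a finite dimensional representation of $\Gamma$ over $\bk$.

\begin{Definition}\label{d:main}
Write $b_{n}^{\Gamma,V}$ for the number of terms in a decomposition of $V^{\otimes n}$ into indecomposable representations, and put
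\begin{gather*}
\beta^{\Gamma,V}:=\lim_{n\to\infty}\sqrt[n]{b_{n}^{\Gamma,V}}.
\end{gather*}
We often drop the superscripts.
\end{Definition}

\begin{Lemma}\label{l:main}
The limit exists, and $\sqrt[n]{b_{n}}\leq\beta\leq\dim V$ for every $n\geq 1$.
\end{Lemma}

\begin{proof}
Each summand has dimension at least one, so $b_{n}\leq(\dim V)^{n}$. A tensor product of nonzero summands is nonzero, so $b_{n}b_{n'}\leq b_{n+n'}$. By Fekete's lemma, $\sqrt[n]{b_{n}}$ converges to its supremum.
\end{proof}

For finite groups, Benson--Symonds \cite{BeSy} deduced $\beta=\dim V$ from a theorem of Bryant--Kov\'acs \cite{BrKo}. The following statement contains the main theorem of \cite{COT}.

\begin{Theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item If $\Gamma$ is an affine semigroup superscheme, then $\beta^{\Gamma,V}=\dim V$.

\item Let $\Gamma=U_{q}(\mathfrak{g})$ be the divided power quantum group over $\bk$, where $\mathfrak{g}$ is semisimple or $\mathfrak{gl}_{M}$, and $q\in\bk\setminus\{0\}$. If $V$ is of type $1$, for example the vector representation of $U_{q}(\mathfrak{sl}_{M})$ or $U_{q}(\mathfrak{gl}_{M})$, then $\beta^{\Gamma,V}=\dim V$.

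\item For each $m\geq 3$ there is a Hopf algebra $\Gamma$ over $\BC$ with a comodule $V$ such that $\beta^{\Gamma,V}=2$ and $\dim V=m$.
\end{enumerate}
\end{Theorem}

The whole idea is visible in the case of groups.

\begin{Example}\label{e:main}
Let $\Gamma$ be a group. The Specht module of a suitable staircase partition with $\dim V$ rows supplies many orthogonal idempotents in $\End_{\Gamma}(V^{\otimes n})$, for one particular $n$. Counting them with the hook length formula, see Proposition~\ref{p:idem}, gives the crude estimate
\begin{gather*}
\beta^{\Gamma,V}\geq\tfrac{1}{11}\dim V.
\end{gather*}
The constant does not depend on $V$, so the same estimate holds for $V^{\otimes r}$:
\begin{gather*}
(\beta^{\Gamma,V})^{r}=\beta^{\Gamma,V^{\otimes r}}\geq\tfrac{1}{11}(\dim V)^{r}.
\end{gather*}
Taking $r$th roots and letting $r\to\infty$ removes the constant.
\end{Example}

There is also a categorical version of the theorem in \cite{COT}, in the following setting.

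\begin{Notation}\label{n:main}
Let $\bK/\bk$ be a field extension, and let $\Vect_{\bK}$ and $\sVect_{\bK}$ denote finite dimensional vector spaces and super vector spaces over $\bK$. Consider a faithful $\bk$-linear monoidal functor $F\colon\cD\to\Vect_{\bK}$, where the $\bk$-linear monoidal category $\cD$ is Karoubian and Krull--Schmidt. For $0\neq X\in\cD$, define $b_{n}^{\cD,X}$ and $\beta^{\cD,X}$ as in Definition~\ref{d:main}. Since $F$ kills no nonzero object, Lemma~\ref{l:main} and its proof hold with $\dim_{\bK}F(X)$ in place of $\dim V$.
\end{Notation}

\begin{Theorem}\label{t:cat}
\leavevmode
\begin{enumerate}
\item Suppose that $\cD$ is symmetric and that $F$ is symmetric or, more generally, lifts to a symmetric monoidal functor $F'\colon\cD\to\sVect_{\bK}$. Then $\beta^{\cD,X}=\dim_{\bK}F(X)$.

\item Let $\cD=\Rep_{\BC}SL_{2}$ and $X=\BC^{2}$. Then $\beta^{\cD,X}=2$, while for each $m\geq 2$ some faithful $\BC$-linear monoidal functor $F_{m}\colon\cD\to\Vect_{\BC}$ has $\dim F_{m}(X)=m$.
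\end{enumerate}
\end{Theorem}

\begin{Remark}\label{r:scope}
These statements are somewhat stronger than those of \cite{COT}. There, Theorem~\ref{t:main}.(b) is proved for vector representations in type $A$, and the super case of Theorem~\ref{t:cat}.(a) in characteristic zero. Whether one can allow other types, respectively prime characteristic, is asked in \cite[Section 6]{COT}. Remark~\ref{r:verlinde} answers a third question from that section.
\end{Remark}

Here is how the argument relates to earlier work.

\begin{Remark}\label{r:literature}
\leavevmode
\begin{enumerate}
\item The only earlier proof of the general theorem that we know of is the one in \cite{COT}. For $GL_{M}$ it uses tilting modules, the linkage classes of higher Steinberg modules, Donkin's tensor product formula and an asymptotic analysis of multiplicities. The super case then needs distribution algebras and a simplicity criterion for induced modules, and the quantum case needs the quantum Frobenius twist. We use none of these. Our input is the theory of Specht modules over $\BQ$ and, for quantum groups, the PBW theorem and the shape of the $R$-matrix.

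\item The ingredients are not new. Idempotents of $\bk S_{n}$ are used to produce summands in \cite[Section 2]{COT}. The integrality of the idempotents below is an instance of the theory of characters of defect zero of Brauer--Nesbitt \cite{BrNe}, and it is used for a similar $p$-core in \cite[Section 3]{COT} to split off one induced module. Using large $S_{n}$-modules to force growth in tensor categories goes back at least to Deligne \cite{De}; see also \cite[Section 4]{CEO1}. Dimension bounds of a similar shape to \eqref{eq:dimension} follow from modular branching rules \cite[Lemma 2.7]{KMT}. The tensor power trick is folklore, see \cite{Ta}. What we add is the observation that one staircase, amplified by this trick, suffices, together with the passage to highest weight vectors in Section~\ref{s:quantum}. The counterexamples are those of \cite[Section 5]{COT}, which rest on \cite{Bi}.

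\item We do not address the subexponential factor of $b_{n}$. It is estimated in special cases in \cite{COT}, and more precisely for linearly reductive groups in \cite{CEO2,La2}, for $SL_{2}$ in prime characteristic in \cite{CEOT,La1,LaSh}, and for tilting modules of quantum groups at complex roots of unity in \cite{OsTu}. In particular, for those tilting modules Theorem~\ref{t:main}.(b) is already contained in \cite{OsTu}.
\end{enumerate}
\end{Remark}

\section{The symmetric group and consequences}\label{s:symmetric}

Let $S_{n}$ act on $(\bk^{m})^{\otimes n}$ by permuting the factors. All our lower bounds come from the next statement, which is proved in Section~\ref{ss:staircase}.

\begin{Proposition}\label{p:idem}
For every $m\geq 1$ there are integers $n\geq 1$ and $f\geq(m/11)^{n}$, and pairwise orthogonal idempotents $\varepsilon_{1},\dots,\varepsilon_{f}\in\bk S_{n}$, none of which acts as zero on $(\bk^{m})^{\otimes n}$.
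\end{Proposition}

We first deduce the symmetric cases of the main theorems. Note that an object of $\cD$ with $f$ nonzero pairwise orthogonal idempotent endomorphisms has at least $f$ indecomposable summands.

\begin{proof}[Proof of Theorem~\ref{t:cat}.(a)]
If $F$ is symmetric, take $F'$ to be $F$ placed in even degree. Let $F'(X)\cong\bK^{M|N}$ and $d=M+N$. Fix an even $r\geq 2$ and put $Y=X^{\otimes r}$. The even part $W$ of $F'(Y)$ has dimension
\begin{gather*}
m=\tfrac{1}{2}\big((M+N)^{r}+(M-N)^{r}\big)\geq d^{r}/2.
\end{gather*}
Apply Proposition~\ref{p:idem} to this $m$. The symmetry of $\cD$ gives an algebra homomorphism $\bk S_{n}\to\End_{\cD}(Y^{\otimes n})$. Since $F'$ is symmetric and $W$ is even, the resulting action on $F'(Y)^{\otimes n}$ restricts to the ordinary permutation action on $W^{\otimes n}\cong\bK\otimes_{\bk}(\bk^{m})^{\otimes n}$. Thus every $\varepsilon_{i}$ has nonzero image in $\End_{\cD}(Y^{\otimes n})$, and $b_{rn}\geq f\geq(d^{r}/22)^{n}$. By Lemma~\ref{l:main},
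\begin{gather*}
d\geq\beta^{\cD,X}\geq\sqrt[rn]{b_{rn}}\geq d/\sqrt[r]{22}.
\end{gather*}
Now let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}.(a)]
By definition, $\Gamma$ is given by a supercommutative $\BZ/2\BZ$-graded bialgebra, which need not have a counit, and its representations are the graded comodules. By supercommutativity, the signed flip of two representations is a comodule map. Hence the finite dimensional representations form a symmetric monoidal category, and Theorem~\ref{t:cat}.(a) applies with $F'$ the forgetful functor to $\sVect_{\bk}$.
\end{proof}

Abstract groups and semigroups are covered in the same way, by the forgetful functor to $\Vect_{\bk}$.

\begin{Remark}\label{r:verlinde}
Let $X\neq 0$ be a representation of an affine group scheme in the Verlinde category $\Ver_{p}$ of \cite{Os}, with underlying object $X_{0}$, and let $d=\FPdim(X_{0})$ be its Frobenius--Perron dimension. Then $\beta=d$ as well. Indeed, $\beta\leq d$ because nonzero objects have $\FPdim\geq 1$. Conversely, $\Ver_{p}$ is a symmetric fusion category whose simple objects $L_{1},\dots,L_{p-1}$ are self-dual. If $X_{0}^{\otimes r}\cong\bigoplus_{i}L_{i}^{\oplus a_{i}}$, then $X_{0}^{\otimes 2r}$ has a summand $W=\one^{\oplus m}$ with $m=\sum_{i}a_{i}^{2}$. By Cauchy--Schwarz, $m\geq d^{2r}/C$ for $C=\sum_{i}\FPdim(L_{i})^{2}$. Using this $W$ in the proof of Theorem~\ref{t:cat}.(a) gives $\beta\geq d/\sqrt[2r]{11C}$ for all $r$.
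\end{Remark}

\subsection{Proof of Proposition~\ref{p:idem}}\label{ss:staircase}

We use the following classical facts about the Specht modules $S^{\lambda}$ over $\BQ$, for $\lambda$ a partition of $n$; see \cite[Sections 4, 8 and 20]{Ja}.
\begin{enumerate}[label=\upshape(S\arabic*)]
\item The action maps give an isomorphism $\BQ S_{n}\cong\prod_{\lambda}\End_{\BQ}(S^{\lambda})$, and $S_{n}$ acts on the standard basis of $S^{\lambda}$ by integer matrices.

\item $S^{\lambda}$ is a submodule of the permutation module on the words which contain each letter $i$ exactly $\lambda_{i}$ times. So it embeds in $(\BQ^{m})^{\otimes n}$ if $\lambda$ has at most $m$ rows.

\item $\dim S^{\lambda}=n!/H$, where $H$ is the product of the hook lengths of $\lambda$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{p:idem}]
Let $p=\mathrm{char}(\bk)$ if this is positive, and $p=2$ otherwise. Consider the staircase
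\begin{gather*}
\lambda=(p-1)\cdot(m,m-1,\dots,1),\qquad n=|\lambda|=\tfrac{1}{2}(p-1)m(m+1)\geq pm^{2}/4.
\end{gather*}
A box with $j$ boxes below it, where $0\leq j\leq m-1$, has $(p-1)j+s$ boxes to its right for some $0\leq s\leq p-2$. Its hook length $pj+s+1$ is therefore prime to $p$ and smaller than $pm$. Hence $H$ is invertible in $\bk$. Moreover, (S3), $n!\geq(n/e)^{n}$ and $4e<11$ give
\begin{gather}\label{eq:dimension}
f:=\dim S^{\lambda}=\frac{n!}{H}\geq\Big(\frac{n}{epm}\Big)^{n}\geq\Big(\frac{m}{11}\Big)^{n}.
\end{gather}

Let $\rho\colon S_{n}\to GL_{f}(\BZ)$ be the action on the standard basis of $S^{\lambda}$. Under (S1), the diagonal matrix units of the factor $\End_{\BQ}(S^{\lambda})$ correspond to pairwise orthogonal idempotents $\varepsilon_{1},\dots,\varepsilon_{f}\in\BQ S_{n}$. By Fourier inversion \cite[Section 6.2]{Se}, and since $f/n!=1/H$,
\begin{gather*}
\varepsilon_{i}=\frac{f}{n!}\sum_{g\in S_{n}}\rho(g^{-1})_{ii}\,g\;\in\;\BZ[1/H]S_{n}.
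\end{gather*}
The ring homomorphism $\BZ[1/H]\to\bk$ thus turns them into pairwise orthogonal idempotents of $\bk S_{n}$.

Finally, let $T_{i}$ be the matrix of $\varepsilon_{i}$ on $(\BQ^{m})^{\otimes n}$ in the basis of words. Its entries lie in $\BZ[1/H]$. By (S2) it fixes a nonzero vector, so $\det(1-T_{i})=0$. This equation persists in $\bk$, so the image of $T_{i}$ over $\bk$ is not zero.
\end{proof}

\begin{Example}\label{e:staircase}
For $p=m=3$ we have $\lambda=(6,4,2)$, with hook lengths
\ytableausetup{centertableaux,mathmode,boxsize=0.5cm}
\[
\begin{ytableau}
8 & 7 & 5 & 4 & 2 & 1\\
5 & 4 & 2 & 1\\
2 & 1
\end{ytableau}\,.
\]
Their product $H=179200$ is prime to $3$, and we obtain $12!/H=2673$ idempotents.
\end{Example}

\section{Quantum groups and highest weight vectors}\label{s:quantum}

Let $U=U_{q}(\mathfrak{g})$ be Lusztig's divided power form \cite{Lu1}, specialized at $q\in\bk\setminus\{0\}$. All $U$-representations are finite dimensional and of type $1$, so they are direct sums of their weight spaces. The flip is in general no longer $U$-linear. However, it agrees with a $U$-linear map on a large subspace, and that is enough.

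\begin{Proposition}\label{p:flip}
Let $V$ be a $U$-representation of dimension $d\geq 1$. There is a nonzero polynomial $P$ with nonnegative coefficients which has the following property. For every $r\geq 1$ and $Y=V^{\otimes r}$, there are a linear subspace $W\subset Y$ and $c\in\End_{U}(Y\otimes Y)$ such that
\begin{gather*}
\dim W\geq d^{r}/P(r),\qquad c(w\otimes w')=w'\otimes w\quad\text{for all }w,w'\in W.
\end{gather*}
\end{Proposition}

The proof is in Section~\ref{ss:flip}. To apply the proposition we need a textbook fact, whose proof we recall.

\begin{Lemma}\label{l:lift}
Nonzero pairwise orthogonal idempotents lift to such idempotents along any surjection $B\to\overline{B}$ of finite dimensional $\bk$-algebras.
\end{Lemma}

\begin{proof}
Let $s$ be the sum of the lifts already chosen, and let $\varepsilon$ be the next idempotent. Pick a preimage $x\in(1-s)B(1-s)$ of $\varepsilon$. It satisfies $x^{a}g(x)=0$ for some $a\geq 1$ and $g\in\bk[t]$ with $g(0)\neq 0$. Passing to $\overline{B}$ shows that $g(1)=0$. Choose $Q\in\bk[t]$ with $Q\equiv 0\bmod t^{a}$ and $Q\equiv 1\bmod g$. Then $Q(x)\in(1-s)B(1-s)$ is an idempotent with image $Q(1)\varepsilon=\varepsilon$.
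\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}.(b)]
Fix $r$, take $Y$, $W$ and $c$ from Proposition~\ref{p:flip}, and apply Proposition~\ref{p:idem} to $m=\dim W$. Let $B\subset\End_{U}(Y^{\otimes n})$ be the subalgebra generated by the $n-1$ maps which apply $c$ to two adjacent factors. These maps preserve $W^{\otimes n}$ and act on it as the adjacent transpositions. So restriction maps $B$ onto the image of $\bk S_{n}$ in $\End_{\bk}(W^{\otimes n})$. That image contains $f\geq(m/11)^{n}$ nonzero pairwise orthogonal idempotents, and by Lemma~\ref{l:lift} so does $B$. Therefore $b_{rn}\geq(m/11)^{n}$, and Lemma~\ref{l:main} gives
\begin{gather*}
d\geq\beta^{U,V}\geq\sqrt[r]{m/11}\geq d/\sqrt[r]{11P(r)}.
\end{gather*}
The right-hand side tends to $d$ as $r\to\infty$.
\end{proof}

\begin{Remark}
Restriction cannot decrease the number of summands. The growth rate is thus also $\dim V$ over any subalgebra of $U$, such as the coideal subalgebras discussed in \cite[Section 4]{COT}.
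\end{Remark}

\subsection{Proof of Proposition~\ref{p:flip}}\label{ss:flip}

Write $U^{\pm}=\bigoplus_{\nu}U^{\pm}_{\pm\nu}$, where $\nu$ runs over the sums of positive roots, $U^{\pm}_{0}=\bk$, and $U^{\pm}_{\pm\nu}$ shifts weights by $\pm\nu$. We need two standard facts. Both hold over $\BZ[v,v^{-1}]$ and specialize to every pair $(\bk,q)$.
\begin{enumerate}[label=\upshape(Q\arabic*)]
\item (PBW theorem, \cite[Section 6]{Lu1}.) The dimension of $U^{+}_{\nu}$ is the number of ways to write $\nu=\sum_{\alpha}a_{\alpha}\alpha$ with $a_{\alpha}\in\BZ_{\geq 0}$, where $\alpha$ runs over the positive roots.

\item ($R$-matrix, \cite[Section 32.1]{Lu2}.) There are $\Theta_{\nu}\in U^{-}_{-\nu}\otimes U^{+}_{\nu}$ with $\Theta_{0}=1\otimes 1$, and an integer valued function $\phi$ on pairs of weights, such that for every representation $Y$ the formula
\begin{gather*}
R(y\otimes y')=q^{\phi(\mu,\mu')}\sum_{\nu}\Theta_{\nu}(y'\otimes y),\qquad y\in Y_{\mu},\;y'\in Y_{\mu'},
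\end{gather*}
defines a $U$-linear endomorphism of $Y\otimes Y$.
\end{enumerate}
The fractional powers of $q$ which often appear in (Q2) serve only to ensure the hexagon axioms, which we do not use.

\begin{proof}[Proof of Proposition~\ref{p:flip}]
Let $Z\subset Y$ consist of the vectors killed by $U^{+}_{\nu}$ for all $\nu\neq 0$. It is the direct sum of its weight spaces, and we let $W=Z_{\mu}$ be one of largest dimension. On $W\otimes W$ all terms of (Q2) with $\nu\neq 0$ vanish. Hence $c=q^{-\phi(\mu,\mu)}R$ restricts to the flip.

It remains to bound $\dim W$. Choose a real linear form $\hgt$ on weights which takes the value $1$ on each simple root, and an integer $h\geq 0$ with $\hgt(\eta-\eta')\leq h$ for all weights $\eta,\eta'$ of $V$. Then $U^{+}_{\nu}Y=0$ whenever $\hgt\nu>hr$. If $N$ is the number of positive roots, then (Q1) shows that
\begin{gather*}
A:=\bigoplus_{\hgt\nu\leq hr}U^{+}_{\nu}\qquad\text{satisfies}\qquad\dim A\leq(hr+1)^{N}.
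\end{gather*}
Given $0\neq y\in Y$, choose $u\in U^{+}_{\nu}$ with $uy\neq 0$ and $\hgt\nu$ as large as possible. Then $u\in A$, and $uy\in Z$ by maximality. So, for any linear projection $\pi\colon Y\to Z$, the linear map
\begin{gather*}
Y\to\Hom_{\bk}(A,Z),\qquad y\mapsto\big(u\mapsto\pi(uy)\big)
\end{gather*}
is injective, which gives $\dim Z\geq d^{r}/(hr+1)^{N}$. Each weight of $Y$ is a sum of $r$ weights of $V$, so $Y$ has at most $(r+1)^{d}$ distinct weights. We may therefore take $P(r)=(hr+1)^{N}(r+1)^{d}$.
\end{proof}

\section{Counterexamples}\label{s:counter}

For completeness we include the negative statements, following \cite{Bi} and \cite[Section 5]{COT}.

\begin{proof}[Proof of Theorem~\ref{t:cat}.(b) and Theorem~\ref{t:main}.(c)]
We have $\beta^{\cD,X}=2$ by Theorem~\ref{t:main}.(a). By the Temperley--Lieb presentation, which goes back to \cite{RTW}, $\cD=\Rep_{\BC}SL_{2}$ is the additive Karoubi envelope of the $\BC$-linear monoidal category generated by $X$ and morphisms $\cap\colon X\otimes X\to\one$ and $\cup\colon\one\to X\otimes X$, subject to the two zigzag relations and $\cap\circ\cup=-2$.

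Choose $x\in\BC$ with $x+x^{-1}=m$, and let $E$ be the block diagonal matrix with blocks $\mathrm{id}_{m-2}$ and $\left(\begin{smallmatrix}0&x\\-1&0\end{smallmatrix}\right)$. On $\BC^{m}$, with basis $v_{1},\dots,v_{m}$, put
\begin{gather*}
\cap(v_{i}\otimes v_{j})=E_{ij},\qquad\cup(1)=\sum_{i,j}(E^{-1})_{ij}\,v_{i}\otimes v_{j}.
\end{gather*}
The zigzag relations amount to $EE^{-1}=E^{-1}E=\mathrm{id}_{m}$, and
\begin{gather*}
\cap\circ\cup=\sum_{i,j}E_{ij}(E^{-1})_{ij}=m-2-x-x^{-1}=-2.
\end{gather*}
This defines a $\BC$-linear monoidal functor $F_{m}\colon\cD\to\Vect_{\BC}$ with $F_{m}(X)=\BC^{m}$. It kills no simple object $L$, because $\one$ is a summand of $L\otimes L^{\ast}$. As $\cD$ is semisimple, $F_{m}$ is exact and faithful. This proves Theorem~\ref{t:cat}.(b).

By Tannakian reconstruction \cite[Theorem 5.4.1]{EGNO}, a tensor category with an exact faithful monoidal functor to $\Vect_{\BC}$ is monoidally equivalent to the finite dimensional comodules over a Hopf algebra, in such a way that the functor becomes the forgetful one. For $F_{m}$, the object $X$ becomes a comodule of dimension $m$ with $\beta=2$. This proves Theorem~\ref{t:main}.(c).
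\end{proof}

\section{Questions}\label{s:questions}

We end with two problems which our argument does not settle. The first is a weak form of a question in \cite[Section 6]{COT}.

\begin{Question}
Let $\Gamma$ be an affine group scheme in prime characteristic. Is $(\dim V)^{n}/b_{n}^{\Gamma,V}$ bounded by a polynomial in $n$?
\end{Question}

In Section~\ref{s:counter}, the number $\beta$ differs from the dimension but still equals the growth rate of the length of the tensor powers.

\begin{Question}
Let $X$ be an object of a braided tensor category such that the length of $X^{\otimes n}$ grows at most exponentially. Do the length and the number of indecomposable summands of $X^{\otimes n}$ have the same exponential growth rate?
\end{Question}

\end{document}
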